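\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathcal{M}_{\CC}^{\hat{\mu}}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\UH}{\mathrm{UH}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\relint}{rel.int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

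\title{On the monodromies of sch\"on families:\\
a short proof of the theorems of Saito and Takeuchi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Saito and Takeuchi on sch\"on
families over a punctured disk: the formula for the motivic nearby fiber, the
concentration of the monodromy eigenspaces in the middle degree, and the formula
for their Jordan normal forms. The motivic nearby fiber is read off from the
normal bundles of toric orbits. The Jordan blocks are then obtained from one
smooth projective family, by computing a polynomial in one variable with
Poincar\'e duality.
\end{abstract}

\section{Introduction}\label{sec:1}

When an algebraic variety $Y_t$ moves in a family $Y$ over a small punctured
disk, its cohomology groups carry monodromy operators. Their eigenvalues can
often be found from Euler characteristics, but their Jordan normal forms are much
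finer invariants. For sch\"on families of hypersurfaces,
Stapledon~\cite{Stapledon}, building on Matsui--Takeuchi~\cite{M-T} and
Katz--Stapledon~\cite{K-S-1,K-S-2}, computed the motivic nearby fiber and the
refined limit mixed Hodge numbers. For families in $\CC^n$ he deduced Jordan
normal forms under a convenience assumption on the Newton polytope. Saito and
Takeuchi~\cite{S-T} removed this assumption. Following an idea of
Takeuchi--Tib\u{a}r~\cite{T-T}, they discard a finite set $R_f$ of eigenvalues
and determine the Jordan blocks for all the others. See \cite{Takeuchi} for a
survey of the subject.

The proof in \cite{S-T} has three substantial ingredients. The first is a long
lattice computation which identifies certain Galois coverings of toric strata.
The second is the decomposition of nearby cycle perverse sheaves into minimal
extensions. The third is Stapledon's three-variable formula
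\cite[Theorem 5.7]{Stapledon}, which rests on the mixed Ehrhart theory of
\cite{K-S-1}. Our purpose is to prove the main theorems
\cite[Theorems 1.1--1.3]{S-T}, in full generality, with none of these
ingredients.

We first set up the notation needed to state them. Let
$f=\sum_v a_v(t)x^v\in\CC(t)[x_1^{\pm},\dots,x_n^{\pm}]$, and let
$\UH_f\subset\RR^{n+1}$ be the convex hull of the points $(v,r)$ with
$a_v\neq0$ and $r\geq\ord_t a_v$. Its projection $P\subset\RR^n$ is the Newton
polytope of $f$, and we assume $\dim P=n$. The compact faces $\tl F$ of $\UH_f$
form the graph of a function $\nu_f\colon P\to\RR$. Their projections $F$ are the
cells of a subdivision $\MS$ of $P$.

For a lattice polytope $F$, let $M_F$ be the lattice of integer vectors parallel
to $F$, and put $T_F=\mathrm{Hom}(M_F,\CC^*)$. For a cell $F$, let
$f_{\tl F}(t,x)$ be the sum of the terms in the Laurent expansion of $f$ whose
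exponents lie in $\tl F$. After division by a monomial,
$I_f^F(x)=f_{\tl F}(1,x)$ defines a hypersurface $V_F\subset T_F$. Let $\ell_F$
be the linear part of $\nu_f|_F$, and define $e_F\in T_F$ by
\[
e_F(v)=\exp\bigl(-2\pi\sqrt{-1}\,\ell_F(v)\bigr)\qquad(v\in M_F).
\]
We denote its order by $m_F$. Translation by $e_F$ preserves $V_F$, and so gives
an action of $\hat\mu=\varprojlim\mu_d$ on $V_F$. We obtain a class
$[V_F\circlearrowleft\hat\mu]$ in the Grothendieck ring $\MM$ of varieties with
good $\hat\mu$-action, localized at the class $\LL$ of the affine line. The
family $Y=f^{-1}(0)$ is called \emph{sch\"on} if every $V_F$ is smooth and
reduced. The first theorem describes its motivic nearby fiber $\psi_t([Y])$.

\begin{theorem}[\cite{Stapledon}, {\cite[Theorem 1.1]{S-T}}]\label{th:A}
For a sch\"on family $Y$ of hypersurfaces in $(\CC^*)^n$,
\[
\psi_t([Y])=\sum_{\relint F\subset\Int P}
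[V_F\circlearrowleft\hat\mu]\cdot(1-\LL)^{n-\dim F}\qquad\text{in }\MM .
\]
\end{theorem}

Now let $f\in\CC(t)[x_1,\dots,x_n]$, and let $Y$ be the family which it defines
in $\CC^n$. The fibers $Y_t$, where always $0<|t|\ll1$, may be singular. Let
$P_\infty$ be the union of the facets of $P$ which lie in no coordinate
hyperplane, and put
\[
R_f=\bigcup_{F\in\MS,\ F\subset P_\infty}\{\lambda\in\CC\mid\lambda^{m_F}=1\}.
\]
A subscript $\lambda$ denotes the generalized $\lambda$-eigenspace of the
monodromy.

\begin{theorem}[{\cite[Theorem 1.2]{S-T}}]\label{th:B}
Let $Y$ be a sch\"on family of hypersurfaces in $\CC^n$ and let
$\lambda\notin R_f$. Then the natural map
$H^j_c(Y_t;\CC)_\lambda\to H^j(Y_t;\CC)_\lambda$ is an isomorphism for every
$j$, and both sides vanish for $j\neq n-1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{S-T}}]\label{th:C}
In the same situation, let $J_{\lambda,m}$ be the number of Jordan blocks of size
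$m$ of the monodromy on $H^{n-1}(Y_t;\CC)_\lambda$. Then, with the polynomials of
Section~\ref{sec:poly},
\[
\sum_{m=0}^{n-1}J_{\lambda,n-m}\,s^{m+2}
=\sum_{F\in\MS}s^{\dim F+1}\,l^*_\lambda(F,\nu_f|_F;1)\cdot\tl l_P(\MS,F;s^2).
\]
\end{theorem}

Our proof rests on three observations.
\begin{enumerate}
\item The open torus in the normal bundle of a toric orbit is the original
torus. So if the motivic nearby fiber is written with normal bundles, its terms
are the hypersurfaces $\{I_f^F=0\}$ themselves, and no covering has to be
identified.
\item By Theorem~\ref{th:A} and the weak Lefschetz theorem, an eigenvalue
$\lambda\notin R_f$ does not occur on any stratum coming from $P_\infty$. Such
strata can be added or removed freely, and this turns $Y$ into a smooth
projective family.
\item For a smooth projective family the Jordan blocks are determined by the
weights alone. Poincar\'e duality for the weights of $V_F$ is exactly the
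recursion which defines Stanley's $g$-polynomials. It leaves one unknown integer
for each cell, and Kouchnirenko's formula supplies it.
\end{enumerate}
In particular we never compute the Hodge filtration, and from Ehrhart theory we
need only the leading coefficient. The formulas of \cite{Stapledon,S-T} for the
individual Hodge numbers are neither used nor reproved. In Section~\ref{sec:5} we
also obtain the Jordan normal forms for complete intersections.

Several of the ideas have earlier sources. The description of motivic nearby
fibers by normal bundles is taken from Looijenga~\cite{Looijenga} and
Guibert--Loeser--Merle~\cite{G-L-M}. The cancellation of unbounded cells at the
end of the proof of Theorem~\ref{th:A} occurs in \cite{K-S-2}. We prove it with
the truncated Euler characteristic familiar from the approach to such formulas
through Hrushovski--Kazhdan integration (see Nicaise--Payne~\cite{N-P}). The open
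subfamily $Y^\circ$ of Section~\ref{sec:4} is a variant of one in \cite{S-T}.
Proposition~\ref{prop:weights} is a specialization of a formula of
\cite{Stapledon}, and without group actions such formulas go back to
Denef--Loeser~\cite{D-L-1} and Batyrev--Borisov~\cite{B-B}. Playing weak
Lefschetz against duality is the strategy of Danilov--Khovanskii~\cite{D-K},
which is also followed in \cite{Stapledon-2,K-S-2}. What we contribute is the
shorter route to Theorems~\ref{th:A}--\ref{th:C}.

\section{Preliminary notions and results}\label{sec:2}

This section lists the results that we quote. Faces and cells are non-empty, and
$G\prec F$ means that $G$ is a face of $F$, possibly $F$ itself. The dual cone
$G^\circ$ of a face $G$ of a polyhedron consists of the linear forms which attain
their minimum at every point of $G$. If $\relint\tau\subset\relint G^\circ$, we
call $G$ the supporting face of the cone $\tau$. The torus orbit of $\tau$ is
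denoted by $T_\tau$. Since $1\in R_f$ and the case $\lambda=0$ is trivial, we fix
throughout
\[
\lambda\in\CC\setminus\{0,1\},\qquad\text{and we put }q=s^2 .
\]

\subsection{Motivic nearby fibers}

A \emph{family} is a variety $Z$ over a punctured Zariski neighborhood of
$0\in\CC$, which we shrink freely. By generic base change, the groups
$H^j_c(Z_t)$ and $H^j(Z_t)$ form local systems for $0<|t|\ll1$. The coefficients
are $\CC$, or more generally a constructible sheaf on $Z$. Taking $\lambda$-parts
is exact, and the $\lambda$-parts of a constant family vanish.

The motivic nearby fiber $\psi_t([Z])\in\MM$ of \cite{D-L-2,G-L-M} is additive in
$Z$ and linear over the Grothendieck ring of complex varieties. It is computed as
follows. Suppose that $Z$ is open in a smooth variety $\ov Z$ which is proper
over a neighborhood of $0$, and that $\ov Z\setminus Z$ is a union of smooth
divisors $D_i$ with normal crossings. Let $b_i\geq0$ be the order of $t$ along
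$D_i$, and let $I$ be a non-empty set of indices with $b_i>0$ for all $i\in I$.
Over $D_I^\circ=\bigcap_{i\in I}D_i\setminus\bigcup_{i\notin I}D_i$, let $U_I$ be
the fiber product of the normal bundles of the $D_i$ $(i\in I)$ with their zero
sections removed. The leading term of $t$ is a function $U_I\to\CC^*$,
homogeneous of degree $b=\sum_{i\in I}b_i$ for the diagonal action of $\CC^*$.
Hence $\mu_b$ acts on its fiber $U_I(1)$ over $1$. By
\cite[Propositions 2.6, 3.8 and Theorem 3.9]{G-L-M},
\begin{equation}\label{eq:GLM}
\psi_t([Z])=\sum_I(-1)^{|I|-1}[U_I(1)],
\end{equation}
where $I$ runs over all such sets. A line with a linear action has class $\LL$ in
$\MM$. So an $r$-dimensional torus on which $\hat\mu$ acts by translations has
class $(\LL-1)^r$.

\begin{remark}
In \cite{S-T} the summand of \eqref{eq:GLM} is written as
$(1-\LL)^{|I|-1}[\tl{D_I^\circ}]$. Here $\tl{D_I^\circ}$ is the covering given by
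$uz^d=1$, where locally $t=u\prod_{i\in I}\xi_i^{b_i}$ and
$d=\gcd(b_i)_{i\in I}$. The two expressions agree. Indeed, $U_I(1)$ is locally
given by $u\prod y_i^{b_i}=1$ with $y\in(\CC^*)^I$, and $z=\prod y_i^{b_i/d}$ is
part of a system of monomial coordinates on $(\CC^*)^I$.
\end{remark}

The weight polynomial of a variety $V$ with $\hat\mu$-action is
\[
E_\lambda(V;s)=\sum_{j,k}(-1)^j\dim\Gr^W_kH^j_c(V)_\lambda\cdot s^k .
\]
It extends additively to $\MM$, and multiplication by $\LL$ multiplies it by $q$.
Since the action and the weight filtration are defined over $\QQ$, we have
$E_\lambda=E_{\lambda^{-1}}$. So if $V$ is smooth and compact of pure dimension
$d$, Poincar\'e duality gives
\begin{equation}\label{eq:PD}
q^dE_\lambda(V;s^{-1})=E_\lambda(V;s).
\end{equation}

For a family $Z$ we write $E_\lambda(Z_\infty;s)=E_\lambda(\psi_t([Z]);s)$. By
additivity and \eqref{eq:GLM} this is a polynomial in $s$, and it vanishes for
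constant families. The Hodge realization of $\psi_t([Z])$ is the alternating sum
of the limit mixed Hodge structures on the $H^j_c(Z_t)$, equipped with the
semisimple part of the monodromy \cite[Proposition 3.17]{G-L-M}. In particular,
\begin{equation}\label{eq:euler}
E_\lambda(Z_\infty;1)=\sum_j(-1)^j\dim H^j_c(Z_t)_\lambda .
\end{equation}
For a smooth projective family, the limit weight filtration on $H^j(Z_t)$ is the
monodromy filtration centered at $j$ (Schmid~\cite{Schmid},
Steenbrink~\cite{Steenbrink}). In this case, if $H^j(Z_t)_\lambda$ has
$J^j_{\lambda,m}$ Jordan blocks of size $m$, then
\begin{equation}\label{eq:blocks}
E_\lambda(Z_\infty;s)=\sum_{j,m}(-1)^jJ^j_{\lambda,m}
\bigl(s^{j+1-m}+s^{j+3-m}+\dots+s^{j-1+m}\bigr).
\end{equation}

\subsection{The polynomials of Stanley, Katz and Stapledon}\label{sec:poly}

For an interval $[A,F]$ in the face poset of a polytope, $g([A,F];q)$ is $1$ if
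$A=F$. Otherwise it is the polynomial of degree $<(\dim F-\dim A)/2$ determined
by
\begin{equation}\label{eq:g}
q^{\dim F-\dim A}g([A,F];q^{-1})
=\sum_{A\prec G\prec F}(q-1)^{\dim F-\dim G}g([A,G];q).
\end{equation}
The same recursion in the opposite poset defines $g([A,F]^*;q)$. Both polynomials
equal $1$ on Boolean intervals. By Stanley~\cite[Corollary 8.3]{Stanley}, the
triangular matrices with entries $g([A,F];q)$ and
$(-1)^{\dim F-\dim A}g([A,F]^*;q)$ are inverse to each other.

For a cell $F$ and $m\geq1$, let $f_\lambda(F;m)$ be the number of points
$v\in mF\cap\ZZ^n$ with $\exp(2\pi\sqrt{-1}\,m\nu_f(v/m))=\lambda$. Following
\cite{Stapledon}, and dropping $\nu_f|_F$ from the notation, one defines
polynomials $h^*_\lambda$ and $l^*_\lambda$ by
\begin{align*}
h^*_\lambda(F;u)&=(1-u)^{\dim F+1}\sum_{m\geq1}f_\lambda(F;m)u^m,\\
l^*_\lambda(F;u)&=\sum_{G\prec F}(-1)^{\dim F-\dim G}
h^*_\lambda(G;u)\,g([G,F]^*;u).
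\end{align*}
(The empty cell is also allowed in \cite{Stapledon,S-T}, but it contributes
nothing when $\lambda\neq1$.) Translate a vertex of $F$ to the origin. If
$\lambda^{m_F}=1$, then $f_\lambda(F;m)$ counts the points of $mF$ in a coset of
$\ker e_F$, a sublattice of index $m_F$ in $M_F$. Otherwise it is zero. Letting
$m\to\infty$ and writing $\Vol_\ZZ$ for the normalized volume, we get
\begin{equation}\label{eq:vol}
h^*_\lambda(F;1)=
\begin{cases}\Vol_\ZZ(F)/m_F&(\lambda^{m_F}=1),\\ 0&(\text{otherwise}).\end{cases}
\end{equation}

Let $Q_A$ be the smallest face of $P$ containing the cell $A$. For
$Q_A\prec Q\prec P$, the $h$-polynomial $h_Q(A;q)$ of the link of $A$ in $\MS|_Q$
and the local $h$-polynomial are defined, as in \cite{K-S-1}, by
\begin{align}
q^{\dim Q-\dim A}h_Q(A;q^{-1})
&=\sum_{F\in\MS,\ A\prec F\subset Q}(q-1)^{\dim Q-\dim F}g([A,F];q),\label{eq:h}\\
l_P(\MS,A;q)&=\sum_{Q_A\prec Q\prec P}(-1)^{n-\dim Q}h_Q(A;q)\,g([Q,P]^*;q).
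\label{eq:l}
\end{align}
Finally, $\tl l_P(\MS,A;q)$ is the part of degree $\leq(n-\dim A)/2$ of
$(1-q)\,l_P(\MS,A;q)$. Its coefficients are the successive differences of those
of $l_P$, which is the definition in \cite{S-T}.

\subsection{Non-degenerate hypersurfaces}

Let $V\subset(\CC^*)^d$ be defined by a Laurent polynomial with Newton polytope
$F$. It is \emph{non-degenerate} if, for each $G\prec F$, the terms with
exponents in $G$ define a smooth reduced hypersurface $V_G\subset T_G$. In this
case we have the following classical facts.
\begin{enumerate}
\item[(N1)] In the toric variety of a smooth subdivision of the dual fan of $F$,
the closure $\ov V$ is smooth and transversal to all orbits. If $\tau$ has
supporting face $G$, then $\ov V\cap T_\tau$ is the inverse image of $V_G$ under
$T_\tau\to T_G$, so it is isomorphic to
$V_G\times(\CC^*)^{d-\dim\tau-\dim G}$ (Khovanskii~\cite{Khovanskii}).
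\item[(N2)] If $\dim F=d\geq1$, then $H^j_c(V)=0$ for $j<d-1$, and the Gysin map
$H^j_c(V)\to H^{j+2}_c((\CC^*)^d)$ is bijective for $j>d-1$ (the weak Lefschetz
theorem, see \cite[Proposition 3.9]{D-K}).
\item[(N3)] If $\dim F=d\geq1$, then $\chi(V)=(-1)^{d-1}\Vol_\ZZ(F)$
(Kouchnirenko~\cite{Kouchnirenko}).
\end{enumerate}
We also recall that every fan has a smooth subdivision which contains all of its
smooth cones and induces a projective morphism \cite[Theorem 11.1.9]{C-L-S}.

\section{Monodromies of families of hypersurfaces in algebraic tori}\label{sec:3}

In this section $Y$ is a sch\"on family in $(\CC^*)^n$.

\begin{proof}[\bf Proof of Theorem~\ref{th:A}]
Let $\Sigma$ be a smooth subdivision of the dual fan of $\UH_f$. Its support is
$\RR^n\times\RR_+$, so $t\colon X_\Sigma\to\CC$ is proper. Call a cone
\emph{horizontal} if it lies in $\RR^n\times\{0\}$. The fiber over $0$ is the
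union of the orbits of the non-horizontal cones.

Let $\sigma\in\Sigma$ be non-horizontal, and let $(a,b)\in\ZZ^n\times\ZZ_{>0}$ be
the sum of its primitive generators. Its supporting face is a compact face
$\tl F$. In monomial coordinates $(\xi,z)$ on the chart
$\CC^{\dim\sigma}\times T_\sigma$ we have
\[
f=\xi^c\varphi(\xi,z),\qquad f_{\tl F}=\xi^c\varphi(0,z),
\]
where $\xi^c$ is a monomial and $\varphi$ is regular near $t=0$. The hypersurface
$\{f_{\tl F}=0\}\subset(\CC^*)^{n+1}$ is stable under the one-parameter subgroup
$(a,b)$, which moves any point into $\{t=1\}$. By sch\"onness it is therefore
smooth and reduced, and hence so is $\{\varphi(0,z)=0\}\subset T_\sigma$. Thus
the closure of $Y$ in $X_\Sigma$ is smooth and transversal to all orbits near the
fiber over $0$. By properness this holds over a neighborhood of $0$.

We can now apply \eqref{eq:GLM}. The sum runs over the cones $\sigma\neq\{0\}$
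without horizontal rays. For such a cone the coordinates $\xi_i$ trivialize the
normal bundles, so
\[
U_\sigma=(\CC^*)^{\dim\sigma}\times\{\varphi(0,z)=0\}
=\{f_{\tl F}=0\}\subset(\CC^*)^{n+1}.
\]
The diagonal action is that of $(a,b)$, and the monomial $t$ is its own leading
term. Hence $U_\sigma(1)=\{I_f^F=0\}\subset(\CC^*)^n$, and the generator of
$\mu_b$ acts by translation by $\exp(2\pi\sqrt{-1}\,a/b)$. As $(a,b)$ is constant
on $\tl F$, we have $a/b=-\ell_F$ on $M_F$, so this translation maps to
$e_F\in T_F$. Splitting the projection $(\CC^*)^n\to T_F$, we obtain
\[
[U_\sigma(1)]=[V_F\circlearrowleft\hat\mu]\cdot(\LL-1)^{n-\dim F}.
\]

It remains to add up the signs $(-1)^{\dim\sigma-1}$ for a fixed $F$. Choose a
linear form $\ell$ which is positive on $\tl F^\circ\setminus\{0\}$. For a
non-horizontal cone $C\subset\tl F^\circ$ and $r\gg0$, consider the set
\[
\relint C\cap(\RR^n\times\{1\})\cap\{\ell\leq r\}.
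\]
If $C$ has no horizontal ray, this is an open cell, and its compactly supported
Euler characteristic is $(-1)^{\dim C-1}$. Otherwise it is an open cell together
with one open facet, and the Euler characteristic is $0$. By additivity, our sum
of signs is the Euler characteristic for $C=\tl F^\circ$. This cone has dimension
$n+1-\dim F$, and it has a horizontal ray exactly when $F\subset\partial P$. So
the sum is $(-1)^{n-\dim F}$ if $\relint F\subset\Int P$, and $0$ otherwise.
\end{proof}

For $Q\prec P$, the polynomial $\sum_{v\in Q}a_v(t)x^v$ defines a sch\"on family
$Y_Q$ in $T_Q$ with subdivision $\MS|_Q$. It is empty if $Q$ is a vertex. By the
proof above, $Y_Q$ is smooth and reduced for small $t$, and by generic smoothness
so are its fibers. Since this holds for every $Q$, all the $Y_{Q,t}$ are
non-degenerate.

\begin{definition}
A face $Q\prec P$ is \emph{active} if it contains a cell $F$ with
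$\lambda^{m_F}=1$.
\end{definition}

A face containing an active face is active, and $\lambda$ and $\lambda^{-1}$ have
the same active faces.

\begin{lemma}\label{lem:active}
We have $H^j_c(Y_{Q,t})_\lambda=0$ for $j\neq\dim Q-1$. If $Q$ is not active and
$Z$ is the product of $Y_Q$ with a torus, then $E_\lambda(Z_\infty;s)=0$ and
$H^j_c(Z_t)_\lambda=0$ for all $j$.
\end{lemma}

\begin{proof}
The first assertion follows from (N2), because the Gysin maps commute with the
monodromy, which is trivial on $H^*_c(T_Q)$. For the second we may assume
$Z=Y_Q$, by linearity and the K\"unneth formula. For each cell $F\subset Q$ we
have $e_F^{m_F}=1$ and $\lambda^{m_F}\neq1$, so $E_\lambda(V_F;s)=0$.
Theorem~\ref{th:A} gives $E_\lambda(Z_\infty;s)=0$, and then \eqref{eq:euler}
shows that the one remaining cohomology group vanishes.
\end{proof}

Next we compute the weights of the terms in Theorem~\ref{th:A}. For a cell $F$
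put $p_F(s)=(-1)^{\dim F-1}E_\lambda(V_F;s)$.

\begin{proposition}\label{prop:weights}
For every cell $F$,
\[
p_F(s)=\sum_{A\prec F}l^*_\lambda(A;1)\,s^{\dim A-1}g([A,F];q).
\]
\end{proposition}

\begin{proof}
For a vertex both sides are zero, so let $d=\dim F\geq1$. We first establish
three properties of $p_F$:
\begin{gather}
\deg p_F\leq d-1,\qquad p_F(1)=h^*_\lambda(F;1),\label{eq:two}\\
q^{d-1}p_F(s^{-1})=\sum_{G\prec F}(q-1)^{d-\dim G}p_G(s).\label{eq:dual}
\end{gather}

Translations act trivially on $H^*_c(T_F)$. So by (N2) only $H^{d-1}_c(V_F)$ has
a $\lambda$-part, and its weights are at most $d-1$. The cyclic group generated
by $e_F$ acts freely on $V_F$, so $\sum_j(-1)^jH^j_c(V_F)$ is $\chi(V_F)/m_F$
times the regular representation. With (N3) and \eqref{eq:vol}, this proves
\eqref{eq:two}.

For \eqref{eq:dual}, compactify $V_F$ as in (N1), and let $V_\tau$ be the stratum
in $T_\tau$. Its closure $\ov{V_\tau}=\bigsqcup_{\tau\prec\rho}V_\rho$ is smooth
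and compact of dimension $d-1-\dim\tau$, or empty. By inclusion--exclusion,
$[V_F]=\sum_\tau(-1)^{\dim\tau}[\ov{V_\tau}]$. Applying \eqref{eq:PD} to each
term, and then the binomial theorem, we find
\begin{align*}
q^{d-1}E_\lambda(V_F;s^{-1})
&=\sum_\tau(-q)^{\dim\tau}E_\lambda(\ov{V_\tau};s)
=\sum_\rho(1-q)^{\dim\rho}E_\lambda(V_\rho;s)\\
&=\sum_{G\prec F}(q-1)^{d-\dim G}E_\lambda(V_G;s)
\sum_{\relint\rho\subset\relint G^\circ}(-1)^{\dim\rho}.
\end{align*}
The last equality uses (N1) and the fact that $e_F$ maps to $e_G$. The inner sum
is the compactly supported Euler characteristic $(-1)^{d-\dim G}$ of
$\relint G^\circ$. This proves \eqref{eq:dual}.

Put $\gamma^A_G=s^{\dim A-1}g([A,G];q)$ if $A\prec G$, and $\gamma^A_G=0$
otherwise. The recursion \eqref{eq:g} says precisely that \eqref{eq:dual} holds
with $\gamma^A$ in place of $p$. We claim that there are integers $c_A$, zero for
vertices, such that
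\begin{equation}\label{eq:c}
p_F=\sum_{A\prec F}c_A\gamma^A_F\qquad\text{for all cells }F.
\end{equation}
Suppose by induction that this holds for the proper faces of $F$, and put
$r=p_F-\sum_{A\prec F,\,A\neq F}c_A\gamma^A_F$. Subtract from \eqref{eq:dual} the
corresponding identities for these $c_A\gamma^A$. All terms with $G\neq F$
cancel, leaving
\[
s^{2d-2}r(s^{-1})=r(s).
\]
Since $\deg r\leq d-1$, it follows that $r=c_Fs^{d-1}$ for an integer $c_F$. This
proves \eqref{eq:c}. At $s=1$ it reads
$h^*_\lambda(F;1)=\sum_{A\prec F}c_A\,g([A,F];1)$, and Stanley's inversion gives
$c_A=l^*_\lambda(A;1)$.
\end{proof}

\section{Monodromies of families of hypersurfaces in $\CC^n$}\label{sec:4}

The argument applies without change to a more general ambient space, which we
shall need in Section~\ref{sec:5}. Let $\Delta\subset\RR^n$ be a lattice
polyhedron which contains $P$ and whose dual fan $\Sigma_\Delta$ is smooth. Then
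$f$ is a section of the line bundle defined by $\Delta$ on the toric variety
$X_\Delta$. In this section $Y$ denotes its zero locus. The main case is
$\Delta=\RR^n_+$, $X_\Delta=\CC^n$. We assume that
\begin{equation}\label{eq:hyp}
\text{every active facet of $P$ lies in $\partial\Delta$.}
\end{equation}
For $\Delta=\RR^n_+$ this is just the condition $\lambda\notin R_f$. All facets
containing an active face are active, so \eqref{eq:hyp} implies:
\begin{equation}\label{eq:local}
\text{if $Q$ is active, then $P$ and $\Delta$ coincide near $\relint Q$.}
\end{equation}

\begin{theorem}\label{th:general}
Assume that $Y$ is sch\"on and that \eqref{eq:hyp} holds. Then
$H^j_c(Y_t)_\lambda=0$ for $j\neq n-1$, and the numbers $J_{\lambda,m}$ of Jordan
blocks of size $m$ on $H^{n-1}_c(Y_t)_\lambda$ satisfy
\begin{equation}\label{eq:main}
\sum_{m\geq1}J_{\lambda,m}s^{n-m}
=\sum_{A\in\MS}l^*_\lambda(A;1)\,s^{\dim A-1}\,\tl l_P(\MS,A;s^2).
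\end{equation}
\end{theorem}

\begin{proof}
\emph{Passage to a smooth projective family.}
By \eqref{eq:local}, the dual cones $Q^\circ$ of the active faces form a common
subfan $\Sigma^\circ$, possibly empty, of $\Sigma_\Delta$ and of the dual fan of
$P$. In particular they are smooth. So the dual fan of $P$ has a smooth
projective subdivision $\Xi$ containing $\Sigma^\circ$. By (N1), the closure
$\ov Y$ of $Y_P$ in $X_\Xi$ is a smooth projective family. The families $Y$ and
$\ov Y$ share the open subfamily
\[
Y^\circ=\bigsqcup_{Q\ \mathrm{active}}Y_Q ,
\]
formed by their strata in the orbits of $\Sigma^\circ$.

Consider any other cone $\tau$ of $\Sigma_\Delta$ or $\Xi$. The stratum of $Y$ or
$\ov Y$ in $T_\tau$ is either the constant family $T_\tau$, when $f$ vanishes on
that orbit, or the product of $Y_Q$ with a torus, for a face $Q\prec P$ with
$\tau\subset Q^\circ$. In the second case $Q$ is not active. For otherwise
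$Q^\circ$ would be in the same fan as $\tau$, so $\tau$ would be a face of
$Q^\circ$ and lie in $\Sigma^\circ$. By Lemma~\ref{lem:active} none of these
strata has a $\lambda$-part. Therefore
\begin{equation}\label{eq:compare}
H^j_c(Y_t)_\lambda\xleftarrow{\ \sim\ }H^j_c(Y^\circ_t)_\lambda
\xrightarrow{\ \sim\ }H^j(\ov Y_t)_\lambda ,
\end{equation}
compatibly with the monodromy, and the three families have the same polynomial
$E_\lambda$. The middle term vanishes for $j>n-1$ by Lemma~\ref{lem:active}, and
the same is true for $\lambda^{-1}$. Poincar\'e duality on $\ov Y_t$ then gives
the vanishing for $j<n-1$. Now \eqref{eq:blocks}, applied to $\ov Y$, yields
\begin{equation}\label{eq:W}
W(s):=(-1)^{n-1}E_\lambda(Y_\infty;s)
=\sum_{m\geq1}J_{\lambda,m}\bigl(s^{n-m}+s^{n-m+2}+\dots+s^{n+m-2}\bigr).
\end{equation}

\emph{Computation of $W$.}
Add up Theorem~\ref{th:A} for all the $Y_Q$, the inactive ones contributing zero,
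and insert Proposition~\ref{prop:weights}. We get
\begin{align}
W(s)&=\sum_{F\in\MS}(-1)^{n-\dim Q_F}(q-1)^{\dim Q_F-\dim F}p_F(s)\notag\\
&=\sum_{A\in\MS}l^*_\lambda(A;1)\,s^{\dim A-1}L_A(q),\label{eq:WL}
\end{align}
where
\[
L_A(q)=\sum_{F\in\MS,\ A\prec F}(-1)^{n-\dim Q_F}(q-1)^{\dim Q_F-\dim F}g([A,F];q).
\]
If $l^*_\lambda(A;1)\neq0$, then $Q_A$ is active by \eqref{eq:vol}. Its dual cone
is then smooth, so the interval $[Q_A,P]$ is Boolean. Hence \eqref{eq:h} and
\eqref{eq:l} give
\begin{align*}
q^{n-\dim A}\,l_P(\MS,A;q^{-1})
&=\sum_{F\in\MS,\ A\prec F}g([A,F];q)
\sum_{Q_F\prec Q\prec P}(-q)^{n-\dim Q}(q-1)^{\dim Q-\dim F}\\
&=L_A(q),
\end{align*}
where the last step is the binomial theorem for $(q-1)+(-q)=-1$. By \eqref{eq:W}
we have $W(s)=s^{2n-2}W(s^{-1})$, so \eqref{eq:WL} becomes
\[
W(s)=\sum_{A\in\MS}l^*_\lambda(A;1)\,s^{\dim A-1}\,l_P(\MS,A;s^2).
\]
Multiply this and \eqref{eq:W} by $1-s^2$, and compare the terms of degree at
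most $n-1$. The result is \eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{th:B} and \ref{th:C}]
Take $\Delta=\RR^n_+$. Vertices contribute nothing to \eqref{eq:main}, so
$J_{\lambda,m}=0$ for $m>n$, and $s^2$ times \eqref{eq:main} is the formula of
Theorem~\ref{th:C} for $H^{n-1}_c(Y_t)_\lambda$. It only remains to show that
$H^j_c(Y_t)_\lambda\to H^j(Y_t)_\lambda$ is bijective for all $j$.

The constant sheaf on $Y$ has a finite filtration whose graded pieces are the
extensions by zero $\CC_Z$, where $Z$ is the part of $Y$ in an orbit
$(\CC^*)^I\subset\CC^I\subset\CC^n$. By the five lemma, it suffices to show that
the cone of
\begin{equation}\label{eq:forget}
R\Gamma_c(\CC^I;\CC_{Z_t})\longrightarrow R\Gamma(\CC^I;\CC_{Z_t})
\end{equation}
has no $\lambda$-part. If $P^I=P\cap\RR^I$ is empty, then $Z$ is a constant
family and this is clear.

Otherwise $P^I$ is a face of $P$. Choose a smooth fan in $\RR^I$ which subdivides
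both the dual fan of $P^I$ and the fan of all orthants, and let $X$ be its
complete toric variety. The cones contained in $\RR^I_+$ define an open subset
$\iota\colon X'\hookrightarrow X$. Its complement $D$ is the union of the
divisors of the rays outside $\RR^I_+$. The map $X'\to\CC^I$ is proper and is an
isomorphism over the torus. So the cone of \eqref{eq:forget} is
$R\Gamma(D;R\iota_*\CC_{Z_t})$.

Let $T_\tau$ be an orbit in $D$, and let $Z_\tau$ be the part in $T_\tau$ of the
closure of $Z$. By (N1) and the K\"unneth formula in local coordinates, each
sheaf $R^k\iota_*\CC_Z$ is constant on the whole family $Z_\tau$. Namely, it is
zero if $\tau$ has a ray in $\RR^I_+$. Otherwise it has as a basis the $k$-fold
exterior products of the classes $d\xi_i/\xi_i$, where the $\xi_i$ are monomial
coordinates cutting out $T_\tau$. Thus the cone of \eqref{eq:forget} is an
iterated extension of shifts of the complexes $R\Gamma_c(Z_{\tau,t})$, compatibly
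with the monodromy.

Now $Z_\tau$ is the product of $Y_Q$ with a torus, where $Q$ is the supporting
face of $\tau$ in $P^I$. Suppose that $Q$ is active. By \eqref{eq:local}, $P^I$
and $\RR^I_+$ coincide near a point of $Q$. Every linear form in $\tau$ then has
a local, hence global, minimum on $\RR^I_+$. This means $\tau\subset\RR^I_+$,
contrary to $T_\tau\subset D$. So $Q$ is not active, and Lemma~\ref{lem:active}
finishes the proof.
\end{proof}

\begin{remark}
The maps in \eqref{eq:compare} come from morphisms of mixed Hodge structures, and
$\ov Y_t$ is smooth and projective. So Deligne's weight filtration on
$H^{n-1}_c(Y_t)_\lambda$ is concentrated in degree $n-1$, as is also shown in
\cite{S-T}. Taking $\Delta=\RR^n$ in Theorem~\ref{th:general} gives the Jordan
normal forms for families in $(\CC^*)^n$ of \cite[Section 3]{S-T}.
\end{remark}

\section{Monodromies of families of complete intersection varieties}\label{sec:5}

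Finally we deduce the Jordan normal forms of \cite[Section 5]{S-T}, using, as is
done there, the Cayley trick of \cite[Section 6]{D-K}. Let $Y$ be the family in
$\CC^n$ defined by $f_1,\dots,f_k\in\CC(t)[x_1,\dots,x_n]$, where
$1\leq k\leq n$. Define $P$, $\MS$, $m_F$ and $R_f$ from the Minkowski sum
$\UH_f=\UH_{f_1}+\dots+\UH_{f_k}$, and assume $\dim P=n$. Each compact face of
$\UH_f$ is a sum of faces of the $\UH_{f_j}$, so each cell is a sum
$F=F_1+\dots+F_k$. The family is \emph{sch\"on} if, for each cell $F$ and each
$J\subset\{1,\dots,k\}$, the polynomials $I^{F_j}_{f_j}$ $(j\in J)$ have
independent differentials at their common zeros in $(\CC^*)^n$.

Put $\wh f=\sum_jy_jf_j$. Let $\wh P$ be its Newton polytope, which has dimension
$n+k-1$, and let $\wh\MS$ be the subdivision given by $\nu_{\wh f}$.

\begin{theorem}[{\cite[Section 5]{S-T}}]
Let $Y$ be sch\"on and $\lambda\notin R_f$. Then $H^j_c(Y_t)_\lambda=0$ for
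$j\neq n-k$, and the numbers $J_{\lambda,m}$ of Jordan blocks of size $m$ on
$H^{n-k}_c(Y_t)_\lambda$ satisfy
\[
\sum_{m=0}^{n-k}J_{\lambda,n-k+1-m}\,s^{m+2k}
=\sum_{A\in\wh\MS}s^{\dim A+1}\,l^*_\lambda(A,\nu_{\wh f}|_A;1)
\cdot\tl l_{\wh P}(\wh\MS,A;s^2).
\]
\end{theorem}

\begin{proof}
Let $\Delta$ be the product of $\RR^n_+$ with the simplex spanned by the standard
basis $\delta_1,\dots,\delta_k$ of $\RR^k$. Then $\wh f$ defines a family $\wh Y$
in $X_\Delta=\CC^n\times\PP^{k-1}$. We check the hypotheses of
Theorem~\ref{th:general} for it.

A cell $\wh F$ of $\wh\MS$ is the convex hull of the $F_j\times\{\delta_j\}$
$(j\in J)$, for some $J$ and some $F\in\MS$. Its initial polynomial is
$\sum_{j\in J}y_jI^{F_j}_{f_j}$. At a singular point in the torus, the
$I^{F_j}_{f_j}$ $(j\in J)$ would vanish and have dependent differentials. Hence
$\wh Y$ is sch\"on.

A facet of $\wh P$ not lying in $\partial\Delta$ is the convex hull of polytopes
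$Q_j\times\{\delta_j\}$ $(1\leq j\leq k)$, where $\sum_jQ_j$ is a facet of $P$
contained in $P_\infty$. For a maximal cell $\wh F$ in it we have
$J=\{1,\dots,k\}$ and $F\subset P_\infty$. The lattice $M_{\wh F}$ is generated
by $M_F$, on which $\ell_{\wh F}=\ell_F$, and by differences of vertices, on
which $\ell_{\wh F}$ is integral. So $m_{\wh F}=m_F$. Since $m_G$ divides
$m_{\wh F}$ for $G\prec\wh F$, the facet is not active. Thus \eqref{eq:hyp}
holds.

The complement of $\wh Y$ is a Zariski locally trivial $\CC^{k-1}$-bundle over
the complement of $Y$, and the two ambient families are constant. Therefore
\[
H^j_c(Y_t)_\lambda\simeq H^{j+2k-2}_c(\wh Y_t)_\lambda,\qquad
E_\lambda(\wh Y_\infty;s)=s^{2k-2}E_\lambda(Y_\infty;s).
\]
Apply Theorem~\ref{th:general} to $\wh Y$, with $n+k-1$ in place of $n$. The
first relation gives the concentration. The second, together with \eqref{eq:W},
shows that $J_{\lambda,m}=0$ for $m>n-k+1$. The desired formula is then $s^2$
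times \eqref{eq:main}.
\end{proof}

\end{document}
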